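\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.7cm,bottom=2.7cm,left=2.7cm,right=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\C[1]{{\mathcal #1}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bG{{\mathbf G}}
\newcommand\ba{{\mathbf a}}
\newcommand\al{\alpha}
\newcommand\ep{\epsilon}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\res{\mathsf{res}}
\newcommand\FT{\mathcal{FT}}
\newcommand\sfs{{\mathsf s}}
\newcommand\sfp{{\mathsf p}}
\numberwithin{equation}{section}

\begin{document}

\title[The nonabelian Fourier transform for outer forms]{On the elliptic nonabelian Fourier transform for outer forms of $p$-adic groups}
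\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the relation between Lusztig's nonabelian Fourier transform and the Langlands parameters of elliptic unipotent representations to $p$-adic groups which are not inner forms of split groups. For such a group, the transform exchanges elliptic representations with twisted characters of the split form. We prove that this exchange commutes with restriction to every parahoric subgroup, for all adjoint simple groups of outer type which split over an unramified extension, and for the corresponding unitary, special orthogonal and quasisplit spin groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ciubotaru and Opdam \cite{CO} proposed that Lusztig's nonabelian Fourier transform, applied on all maximal parahoric subgroups of a split $p$-adic group at once, has a simple description in terms of Langlands parameters, and they proved this for $G_2$. The purpose of this paper is to formulate and prove the corresponding statement for outer forms. We begin with an informal account; the definitions are in section \ref{s:gen}.

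\smallskip

Let $u,s,h$ be commuting elements of the dual group, with $u$ unipotent and $s,h$ semisimple. Weighting the members of the L-packet of $su$ by the values of their enhancements at $h$ gives a virtual representation $\Pi(u,s,h)$. In the form given to it in \cite{Wa2,Ci,ACR1}, the expectation of \cite{CO} is that parahoric restriction turns the flip $(s,h)\mapsto(h,s)$ into Lusztig's transform. Besides $G_2$, this was established for odd orthogonal groups \cite{MW,Wa2}, for $SL_n$, $PGL_n$ and $Sp_4$ \cite{ACR1}, and on the hyperspecial subgroup of a split adjoint exceptional group \cite{Ci}. A nonelliptic version is studied in \cite{ACR2}. All of these statements, and the conjectures behind them, concern inner forms of split groups.

Now let $G$ be split, let $\theta\neq1$ be a pinned automorphism, and let $G_\delta$ be a pure inner form of the unramified group defined by $\theta$. The virtual representations $\Pi(u,s,h)$ of $G_\delta$ have $s\in G^\vee\theta$ and $h\in G^\vee$, so the flip does not act on them. Instead, $hu$ is a parameter for the \emph{split} group, and $s$ defines a combination $\wti\Pi(u,h,s)$ of $\theta$-twisted characters in its packet. The same happens over a finite field: the almost characters of a twisted group are indexed by twisted characters of the split group. For a parahoric subgroup of type $J$, write $\FT_J$ for the resulting transform.

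\begin{theorem}\label{t:main}
Let $\bG$ be a split adjoint simple group with a pinned automorphism $\theta\ne1$, or one of $GL_n$, $SO_{2n}$, $Spin_{2n}$ with its standard pinned involution. Let $G_\delta$ be a pure inner form of the unramified group defined by $\theta$. The normalizations in subsection \ref{s:param} can be chosen so that, for every elliptic triple $(u,s,h)$ and every parahoric subgroup $P_J$ of $G_\delta$,
\begin{equation}\label{e:main}
\res_J\,\Pi(u,s,h)=\pm\,\FT_J\bigl(\res_J\,\wti\Pi(u,h,s)\bigr).
\end{equation}
The sign does not depend on $J$, and it is $+$ if $G_\delta$ is adjoint and quasisplit.
\end{theorem}

The theorem covers all the unramified outer types ${}^2A_n$, ${}^2D_n$, ${}^3D_4$, ${}^2E_6$, including the forms which are not quasisplit. There is no condition on the residual characteristic, and, unlike in \cite{CO}, we do not project onto the elliptic spaces of the finite groups. The remaining isogeny types have no further parahoric restrictions of the form $\res_J\Pi(u,s,h)$, up to scalars: a commuting pair $(s,h)$ for $PGL_n(\bC)$ lifts to one for $GL_n(\bC)$, and in the exceptional cases $\theta$ fixes no nontrivial central element. We do not treat inner forms of split groups, ramified groups, or the extension to disconnected maximal compact subgroups in \cite{ACR1}.

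\smallskip

For classical groups, we show that the restrictions of $\Pi(u,s,h)$ are obtained from the empty symbol by applying one operator for each Jordan block of $u$. The operators are bilinear in the two rows of a symbol, Lusztig's transform is a linear substitution in the rows, and (\ref{e:main}) reduces to a computation with $2\times2$ matrices. Two of the ingredients are borrowed. Fourier matrices were described as exterior powers by Malle \cite{Ma}. Proposition \ref{p:green} is the raising operator formula of Shoji \cite{Sh3}, Waldspurger \cite{Wa4} and La \cite{La}; we include a proof since we also need it for spin groups. For unitary groups, the closest earlier work is M\oe glin's proof of stability \cite{Mo}.

For ${}^3D_4$ and ${}^2E_6$, the classical case shows that the difference of the two sides of (\ref{e:main}) is cuspidal. The Plancherel formula and orthogonality then confine it to one family, where we compute it by hand.

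\

\noindent{\bf General notation.} For a group $H$, $Z_H(x)$ is the centralizer of $x$. A superscript on a variety denotes fixed points. We write $\sfs_\lambda$, $\sfp_k$ for Schur functions and power sums, use plethystic notation, and put $\Sigma[zX]=\sum_k z^k\sfs_{(k)}[X]$. For a number $c$, $\sfp_k[cX]=c\,\sfp_k[X]$. Furthermore,
\[
\sfp_k[\overline X]=(-1)^k\sfp_k[X],\qquad \sfp_k[X^{(2)}]=\sfp_{2k}[X],\qquad \sfp_{2k}[X^{(1/2)}]=2\sfp_k[X],\quad \sfp_{2k+1}[X^{(1/2)}]=0.
\]
The character $(\al,\beta)$ of $W(B_n)$ is identified with $\sfs_\al[X]\sfs_\beta[Y]$, and $(n,\emptyset)$ is trivial. The nontrivial character of $O/SO$ is denoted by $\det$.

\section{Generalities}\label{s:gen}

Let $\mathsf k$ be a $p$-adic field with residue field $\mathbb F_q$. Put $G=\bG(\mathsf k)$ and $\wti G=G\rtimes\langle\theta\rangle$. Let $\Pi_a$ be the set of simple affine roots and $\Omega$ the stabilizer of the fundamental alcove in the Iwahori-Weyl group. Each $\delta\in\Omega\theta$ defines a pure inner form $G_\delta$ of the quasisplit group $G_\theta$, on whose affine diagram Frobenius acts by $\delta$. A $\delta$-stable subset $J\subsetneq\Pi_a$ defines parahoric subgroups of $G$ and $G_\delta$, with finite reductive quotients $M_J$ and $M_{J,\delta}$.

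For a representation of $G_\delta$, let $\res_J$ be the character of $M_{J,\delta}$ on the invariants of the prounipotent radical. For a representation of $\wti G$, let $\res_J$ be the trace of the coset $M_J\delta$ on these invariants.

\subsection{Almost characters}
Let $\wti\rho$ be the twisted character on $M_J\delta$ of a $\delta$-stable irreducible unipotent representation. Lusztig \cite[Chapter 4]{L1} attaches to it an almost character $R_{\wti\rho}$ of $M_{J,\delta}$. The map
\[
\FT_J:\wti\rho\mapsto R_{\wti\rho}
\]
is an isometry onto the unipotent class functions, and it preserves families. In the principal series, $\wti\rho$ corresponds to a character $\wti E$ of $W_J\rtimes\langle\delta\rangle$, and $R_{\wti\rho}=|W_J|^{-1}\sum_w\wti E(w\delta)R_{T_{w\delta},1}$. The other almost characters are defined up to roots of unity. These can be chosen so that the maps $\FT_J$ commute with Harish-Chandra restriction (\cite[\S15]{L3}, \cite{Sh2}), and we only use such choices. Thus it is enough to prove (\ref{e:main}) for maximal $J$.

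We call a class function \emph{cuspidal} if its proper Harish-Chandra restrictions vanish. These functions form the elliptic space of \cite{CO}.

\subsection{Parameters}\label{s:param}
We use the classification of unipotent representations in \cite{KL,L4}, extended to nonadjoint groups in \cite{So}. The irreducible tempered ones are denoted by $\pi(x,\phi)$, where $\phi$ is an irreducible representation of $A_x=\pi_0Z_{G^\vee}(x)$. Here $x\in G^\vee$ for $G$ and $x\in G^\vee\theta$ for $G_\delta$, and the central character of $\phi$ determines the pure inner form.

\begin{definition}
A \emph{triple} $(u,s,h)$ consists of commuting elements $u,h\in G^\vee$ and $s\in G^\vee\theta$, with $u$ unipotent and $s,h$ of finite order. It is \emph{elliptic} if it centralizes no noncentral torus. Put
\begin{equation}
\Pi(u,s,h)=\sum_\phi\tr\phi(h)\,\pi(su,\phi),\qquad
\wti\Pi(u,h,s)=\sum_{\phi}\tr\wti\phi(s)\,\wti\pi(hu,\phi).
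\end{equation}
The first sum is over the representations of $G_\delta$. The second is over the representations of $G$ with $\phi$ stable under $s$; $\wti\phi$ and $\wti\pi$ are extensions to $\pi_0Z_{G^\vee\rtimes\langle\theta\rangle}(hu)$ and to $\wti G$.
\end{definition}

The \emph{normalizations} in Theorem \ref{t:main} are the following choices.
\begin{enumerate}
\item[(a)] Those left open in the classification: twists of a Bernstein component by weakly unramified characters, the labelling of representations conjugate under the adjoint group, and the order of the two nonreal supercuspidal representations of ${}^2E_6$.
\item[(b)] The extensions $\wti\phi$ and $\wti\pi$. They are not allowed to depend on $s$ or $J$.
\item[(c)] The roots of unity in the almost characters outside the principal series.
\end{enumerate}

\subsection{Parahoric restriction}
Each unipotent Bernstein component is described by an extended affine Hecke algebra, with underlying group $W'\ltimes X'$, say. The multiplicities in $\res_J\pi(su,\phi)$ do not depend on $q$. They are obtained by restricting the module
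\begin{equation}\label{e:limit}
\sgn\otimes\Ind_{W'_s\ltimes X'}^{W'\ltimes X'}\bigl(Q(u,\phi)\otimes s\bigr)
\end{equation}
to the finite subgroup attached to $J$. Here $Q(u,\phi)$ is the $\phi$-multiplicity space in the total generalized Springer representation of $Z_{G^\vee}(s)$ at $u$, normalized so that $H^0$ of a Springer fibre is trivial. This follows from the construction in \cite{L4}, see \cite{Re1,Wa1}, and it applies equally to algebras extended by diagram automorphisms \cite{AMS}. For the Iwahori-fixed vectors of a quasisplit group, the sum over the packet with multiplicities $\phi$ is $\sgn\otimes H^*(\C B^{su})$, where $\C B$ is the flag variety of $G^\vee$.

To get rid of $\sgn$, \emph{we give the label $E$ to the constituent of a Harish-Chandra induced representation which is usually labelled $E\otimes\sgn$}. The character $\sgn$ is trivial on elements of length zero.

\section{Symbols and Green functions}

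\subsection{Symbols}
Let $\C S=\bigoplus\C S^r$ be the exterior algebra on $e_i,f_i$, $i\ge0$. We identify the ordered symbol with rows $a_1>\dots>a_p$ and $b_1>\dots>b_{p'}$ with
\[
e_{a_1}\wedge\dots\wedge e_{a_p}\wedge f_{b_{p'}}\wedge\dots\wedge f_{b_1}=:\sfs_\al[X]\sfs_\beta[Y]\,|p,p'\rangle,\qquad \al_i=a_i-p+i,\quad\beta_i=b_i-p'+i.
\]
Let $e(z)$ and $f(z)$ be left multiplication by $\sum z^ie_i$ and $\sum z^if_i$. By the Jacobi-Trudi formula,
\begin{equation}\label{e:ef}
\begin{aligned}
e(z)F|p,p'\rangle&=z^p\,\Sigma[zX]\,F[X-z^{-1},Y]\,|p+1,p'\rangle,\\
f(z)F|p,p'\rangle&=(-1)^{p+p'}z^{p'}\,\Sigma[zY]\,F[X,Y-z^{-1}]\,|p,p'+1\rangle.
\end{aligned}
\end{equation}
Let $D_k$ be the derivation $e_i\mapsto e_{i-k}$, $f_i\mapsto f_{i-k}$, where generators with negative index are zero. Put $K(z)=\exp\sum_{k\ge1}D_k/(2kz^k)$. By the Murnaghan-Nakayama rule,
\begin{equation}\label{e:K}
K(z)F|p,p'\rangle=F[X+\tfrac12z^{-1},Y+\tfrac12z^{-1}]\,|p,p'\rangle.
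\end{equation}
Finally, let $\C F$ be the automorphism of $\C S$ given by
\[
e_i\mapsto(e_i+f_i)/\sqrt2,\qquad f_i\mapsto(e_i-f_i)/\sqrt2.
\]
It commutes with $K(z)$.

\subsection{Finite orthogonal groups}
For even $r$, an ordered symbol labels a unipotent character of $O^\pm_{2n}(\mathbb F_q)$. Its Harish-Chandra series is given by $k=p-p'$, and its label in the series is $(\al,\beta)$. The group is $O^+$ when $4\mid k$, and interchanging the rows tensors with $\det$. The Hecke algebra of the series has type $B$ and parameters $q,q^k$. Here and below, changing the sign of $k$ amounts to interchanging $\al$ and $\beta$.

For $x\in\C S^r$, let $x^\pm$ be the restriction to $SO^\pm$ of its component on $O^\pm$. Let $\wti x^+$ and $\wti x^-$ be the restrictions of its component on $O^+$ to $SO^+$ and to the other coset.

\begin{lemma}\label{l:O}
We have $(\C Fx)^\pm=c^\pm_r\,\FT(\wti x^\pm)$, where the signs $c^\pm_r$ depend only on $r$.
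\end{lemma}

\begin{proof}
Fix the entries of a symbol, and number the $2d$ unrepeated entries in increasing order. Record a symbol by the set $M$ of those entries at which it differs from the symbol having the odd-numbered ones in the first row and the even-numbered ones in the second. Rewriting a basis vector in decreasing order of entries gives a factor $-1$ for each even-numbered entry in the second row, and a sign independent of $M$. Hence $\C F$ is a tensor product, with a factor $-1$ for each repeated entry and a factor $(-1)^{j-1}2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ for the $j$-th unrepeated entry. Its matrix is therefore
\[
(-1)^{r/2}\,2^{-d}\,(-1)^{|M\cap M'|}.
\]
The case $d=0$ is clear, so let $d>0$. The symbol belongs to $O^+$ when $|M|$ is even, and $M$ and its complement have the same restriction to $SO^\pm$. Thus $(\C FM')^\pm$ vanishes if $|M'|$ is odd, and otherwise its coefficients are $(-1)^{r/2}2^{1-d}(-1)^{|M\cap M'|}$. Up to a fixed sign, these are Lusztig's matrices for $D_n$ and ${}^2D_n$ \cite[4.6, 4.15, 4.18, 4.23]{L1}. Tensoring the labels with $\sgn$ reverses the numbering and complements $M$ and $M'$, which only changes $c_r^-$.
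\end{proof}

In type $D$, we normalize the almost characters by this formula.

\subsection{Finite unitary groups}
Put $g_{2i}=e_i$ and $g_{2i+1}=f_i$. If $b_i=\lambda_i+r-i$, write $g_{b_1}\wedge\dots\wedge g_{b_r}=\sfs_\lambda[T]\,|r\rangle$. With $g(z)=e(z^2)+zf(z^2)$, we have
\begin{equation}\label{e:g}
g(z)F|r\rangle=z^r\,\Sigma[zT]\,F[T-z^{-1}]\,|r+1\rangle,\qquad
K(z^2)F|r\rangle=F\bigl[T+\tfrac12(z^{-1}+\overline{z^{-1}})\bigr]\,|r\rangle.
\end{equation}
We read $\sfs_\lambda[T]|r\rangle$ as the twisted character of $GL_n(\mathbb F_q)$ whose label is $\lambda$, extended to $S_n\rtimes\langle\theta\rangle=S_n\times\{\pm1\}$ with $-1$ acting trivially. We read the symbol with the same factors as the unipotent character $\rho_\lambda$ of $U_n(\mathbb F_q)$. By \cite{FS}, $\rho_\lambda$ has the label $(\al,\beta)$ in the series with parameters $q^2,(q^2)^k$, where $k=p-p'-\frac12$.

\begin{lemma}\label{l:U}
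Passing from the first reading of an element of $\C S^r$ to the second is $(-1)^{n(r-1)+\binom r2}\FT$.
\end{lemma}

\begin{proof}
Put $n(\lambda)=\sum(i-1)\lambda_i$. The almost character is $\pm\rho_\lambda$. Its Alvis-Curtis dual has as degree the fake degree of $\lambda$ at $-q$, with lowest term $(-q)^{n(\lambda)}$, so the sign is $(-1)^{n(\lambda)}$. The sign needed to reorder $g_{b_1}\wedge\dots\wedge g_{b_r}$ into a symbol is $(-1)^{\sum b_i(r-i)}=(-1)^{n(\lambda)+n(r-1)+\binom r2}$.
\end{proof}

\subsection{Green functions}\label{s:green}
Let $H$ be a complex symplectic, full orthogonal or spin group, and put $m_0=-\frac12$, $0$, $-\frac14$, respectively. For spin groups, consider only the local systems which do not come from $SO$. We recall the generalized Springer correspondence from \cite[\S\S12, 13]{L2}, \cite[\S14]{L5} and \cite{Sh1}; see \cite[\S4.4]{CK} for this form of the spin case.

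The relative Weyl groups have type $B$, and the blocks are labelled by the parameter $m\in m_0+\bZ$ of the graded Hecke algebra. For $Sp$, we identify $(m,\al,\beta)$ with $(-m,\beta,\al)$. Merge the sequences
\[
\al_i-2(i-1)+m,\qquad\beta_i-2(i-1)-m\qquad(i\ge1)
\]
into $c=(c_1\ge c_2\ge\cdots)$. Let the \emph{colour} $\ep_j=\pm$ record whether $c_j$ comes from $\al$ or $\beta$, let $\gamma_j$ be the corresponding part, and put $\ell_j=2(c_j+j)-3$. The Jordan type attached to $(\al,\beta)$ is obtained by replacing both members of each pair $\ell_j<\ell_{j+1}$ by their mean, and then doubling in the spin case. Its partial sums are thus the concave majorant of those of $\ell$, or twice that. So the dominance order on the sequences $c$ implies the closure order on unipotent classes. Within a block, the class determines $c$.

Suppose that $u$ has $r$ Jordan blocks, all even for $Sp$ and all odd otherwise. Then $\ell_1\ge\dots\ge\ell_r>0$ are their sizes, halved in the spin case, and $m=m_0+\ep_1+\dots+\ep_r$. For $j>r$, we have $\gamma_j=0$ and $\ell_j\le\ell_r$, and the colours alternate. For $Sp$ and $O$, the characters $\phi$ correspond to the sequences $(\ep_1,\dots,\ep_r)$ with $\ep_j\ne\ep_{j+1}$ whenever $\ell_j=\ell_{j+1}$. The value of $\phi$ on the element which is $-1$ on the $j$-th block is $\ep_j$, times a sign depending only on $j,r$. For spin groups, the sizes are distinct, and $\ep_j=+$ exactly when $2\ell_j\equiv1$ mod $4$.

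Define
\[
V^+(z)F=\Sigma[zX]\,F[X-z^{-1},Y+z^{-1}],\qquad V^-(z)F=\Sigma[zY]\,F[X+z^{-1},Y-z^{-1}].
\]
Let $V^\ep_\ell$ send $F|m\rangle$ to $F'|m+\ep\rangle$, where $F'$ is the coefficient of $z^{(\ell-1)/2-\ep m}$ in $V^\ep(z)F$.

\begin{proposition}\label{p:green}
For $u$ as above, $Q(u,\phi)\,|m\rangle=V^{\ep_1}_{\ell_1}\cdots V^{\ep_r}_{\ell_r}\,|m_0\rangle$.
\end{proposition}

\begin{proof}
The $j$-th operator takes the coefficient of $z^{\gamma_j}$. Introduce a variable $t$ by replacing each $+z^{-1}$ in $V^\pm(z)$ by the letter $tz^{-1}$. The right side becomes the coefficient $P$ of $\prod z_j^{\gamma_j}$ in
\[
\prod_{j\le r}\Sigma[z_jX_{\ep_j}]\prod_{i<j\le r,\ \ep_i=\ep_j}(1-z_j/z_i)\prod_{i<j\le r,\ \ep_i\ne\ep_j}(1-tz_j/z_i)^{-1},\qquad X_+=X,\ X_-=Y.
\]
Put $\vartheta F=F[X-tY,Y-tX]$; on class functions this is multiplication by $\det(1-tw)$. Grade $Q(u,\phi)$ by powers of $t$, starting from the top degree. It then has two properties \cite[\S24]{L3}, \cite{Sh1}:
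\begin{enumerate}
\item[(i)] it is $\sfs_\al[X]\sfs_\beta[Y]$ plus terms attached to strictly larger classes;
\item[(ii)] its image under $\vartheta$ is orthogonal to all such terms.
\end{enumerate}
These characterize it, since $\langle\vartheta F,F'\rangle$ is positive definite for $0<t<1$. We check them for $P$.

Let $\gamma'$ be an integer sequence with the same colours. Straightening its two subsequences gives $0$ or $\pm\sfs_{\al'}[X]\sfs_{\beta'}[Y]$. Call a pair $i<j$ with $i\notin S$, $j\in S$ an inversion of the set $S$. The numbers $\al'_i-i$ are the decreasing rearrangement of the corresponding numbers for the subsequence of colour $+$, and likewise for $\beta'$. This gives
\begin{equation}\label{e:max}
c'_1+\dots+c'_k=\max_{|S|=k}\Bigl(\sum_{j\in S}(c_j+\gamma'_j-\gamma_j)+\#\{\text{inversions of $S$ with }\ep_i=\ep_j\}\Bigr).
\end{equation}
Expanding the last product in $P$ gives sequences $\gamma'$ which dominate $\gamma$, strictly except for the first term. Taking $S=\{1,\dots,k\}$ in (\ref{e:max}) proves (i).

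For (ii), specialize $X$ and $Y$ to the variables $v_j$, $j\le r+2N$, of colour $+$ and $-$, with $N$ large. We have $\vartheta V^+(z)F=\Sigma[z(X-tY)]\,(\vartheta F)[X-z^{-1},Y]$. With $a$ variables $x_i$ and $b$ variables $y_l$, the residue theorem shows that the coefficient of $z^\gamma$ is
\[
\sum_ix_i^\gamma\,\frac{\prod_l(1-ty_l/x_i)}{\prod_{l\ne i}(1-x_l/x_i)}\,(\vartheta F)[X-x_i,Y],
\]
provided that $\gamma+a-b>0$. There is a symmetric formula for $V^-$. At the $j$-th step, the number which has to be positive is $(\ell_j+1)/2-\ep_jm_0$, and it is. Hence $\vartheta P$ is the sum over the colour-preserving permutations of
\[
\prod_jv_j^{\gamma_j}\prod_{i<j,\ i\le r,\ \ep_i\ne\ep_j}(1-tv_j/v_i)\prod_{i<j,\ \ep_i=\ep_j}(1-v_j/v_i)^{-1}.
\]
By Weyl's formula, its terms come from sequences $\gamma'$ for which $\sum_{j\in S}(\gamma_j'-\gamma_j)$ is at most the number of inversions of $S$ with $i\le r$ and $\ep_i\ne\ep_j$. So the expression in (\ref{e:max}) is at most
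\[
\sum_{j\in S}c_j+\#\{\text{inversions of $S$ with }\ep_i=\ep_j\text{ or }i\le r\}.
\]
Push the part of $S$ beyond $r$ to the left within each colour; every step adds $2$ and removes one inversion. Then replace this part by the initial segment of $\{r+1,r+2,\dots\}$ of the same size. The bound has not decreased, and it now equals $\sum_{j\in S}(c_j+j)-\binom{k+1}2$. Since $c_j+j=(\ell_j+3)/2$ and $\ell_1\ge\dots\ge\ell_r\ge\ell_j$ for $j>r$, this is at most $c_1+\dots+c_k$. Thus $c'\le c$, which proves (ii).
\end{proof}

The Jacobi-Trudi formula gives $V^\ep_\ell V^\ep_\ell=0$. So for $Sp$ and $O$, if $h$ acts by $\eta_j=\pm1$ on the $j$-th block,
\begin{equation}\label{e:sum}
\sum_\phi\phi(h)\,Q(u,\phi)\,|m\rangle=\pm\prod_{j=1}^r(V^+_{\ell_j}+\eta_jV^-_{\ell_j})\,|m_0\rangle.
\end{equation}

We also need type $A$. For $u\in GL_n(\bC)$ of type $\mu$, the element $-1$ of $S_n\times\{\pm1\}$ acts by $(-1)^i$ on $H^{2i}(\C B^u)$, because this is a quotient of $H^{2i}(\C B)$. The function $w\mapsto\tr(-w,H^*(\C B^u))$ is therefore, up to sign, the modified Hall-Littlewood function $\wti Q_\mu$ at $t=-1$. By \cite{Ji},
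\begin{equation}\label{e:jing}
\wti Q_\mu=V_{\mu_1}V_{\mu_2}\cdots1,\qquad\text{where}\quad\sum_\ell z^\ell V_\ell F=\Sigma[zT]\,F[T-z^{-1}+\overline{z^{-1}}].
\end{equation}

\section{Classical groups}\label{s:classical}

\subsection{Operators attached to Jordan blocks}
Table \ref{t:cl} lists three series of groups. The first contains all even orthogonal groups with trivial or unramified discriminant, with parameters in $O_{2n}(\bC)$. The last is $G_\delta$ for $\bG=PSO_{2n}$, when $\delta$ interchanges the two ends of the affine diagram.

\begin{table}[h]
\caption{Classical groups\label{t:cl}}
\begin{tabular}{|c|c|c|c|}
\hline
Group&Quotients of maximal compact subgroups&$(\kappa_0,\kappa_1)$&$(H_+,H_-)$\\
\hline
orthogonal&$O(\mathbb F_q)\times O(\mathbb F_q)$&$(0,0)$&$(O,O)$\\
unitary&$U(\mathbb F_q)\times U(\mathbb F_q)$&$(\frac12,\frac12)$&$(Sp,O)$\\
quaternionic&$U(\mathbb F_q)\times O(\mathbb F_{q^2})$, up to isogeny&$(\frac12,0)$&$(Spin,Spin)$\\
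\hline
\end{tabular}
\end{table}

We record the restrictions to all these subgroups by one element of $\C S^r\otimes\C S^r$, with alphabets $X_0,Y_0,X_1,Y_1$. The Bernstein component given by the series $k_i=p_i-p_i'-\kappa_i$ has a Hecke algebra of type $\wti C$, with exponents $k_0,k_1$ at the two ends. If $s$ belongs to an elliptic triple, its centralizer is isogenous to $H_+\times H_-$. The corresponding graded Hecke algebras have parameters $m_\pm=(k_0\pm k_1)/2$, and the classification \cite{L4} matches them with the blocks $m_\pm$ of $H_\pm$. The character $s$ in (\ref{e:limit}) is $1$ on one set of coordinates and $-1$ on the rest. So the restrictions of $\pi(su,\phi_+\otimes\phi_-)$ are
\begin{equation}\label{e:res}
Q(u_+,\phi_+)[X_0+X_1,Y_0+Y_1]\cdot Q(u_-,\phi_-)[X_0+Y_1,Y_0+X_1],
\end{equation}
in the series $(k_0,k_1)=(m_++m_-,m_+-m_-)$. This fixes the choices (a). For unitary groups, $(k_0,k_1)$ and $(-k_0,-k_1)$ name the same series; the ambiguity tensors all enhancements of a packet with $\det$, so it changes $\Pi(u,s,h)$ only by a sign.

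Put $\ep(e)=1$ and $\ep(f)=-1$. For $x,y\in\{e,f\}$, define operators on $\C S^r\otimes\C S^r$ by
\begin{equation}\label{e:modes}
[xy](z)=x(z)K(z)\otimes y(z)K(z)=\sum_\ell z^{\,r+(\ell-1+\ep(x)\kappa_0+\ep(y)\kappa_1)/2}\,[xy]_\ell.
\end{equation}
By (\ref{e:ef}) and (\ref{e:K}), $[ee](z)$ subtracts $z^{-1}$ from $X_0+X_1$, adds it to $Y_0+Y_1$, fixes $X_0+Y_1$ and $Y_0+X_1$, and multiplies by $z^{p_0+p_1}\Sigma[z(X_0+X_1)]$. Here $p_0+p_1=r+m_++(\kappa_0+\kappa_1)/2$. The other three operators are computed in the same way. We find that:
\begin{itemize}
\item $[ee]_\ell$ and $[ff]_\ell$ act as $V_\ell^+$ and $V_\ell^-$ on the first factor of (\ref{e:res});
\item $[ef]_\ell$ and $[fe]_\ell$ act as $(-1)^rV_\ell^+$ and $(-1)^rV_\ell^-$ on the second factor;
\item the first two operators commute with the last two, up to sign.
\end{itemize}
On the empty symbol $1\otimes1$, the numbers $m_\pm$ are the numbers $m_0$ of $H_\pm$. By Proposition \ref{p:green}, (\ref{e:res}) is therefore obtained from $1\otimes1$, up to sign, by applying one operator for each Jordan block.

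For the first two series, put
\[
\Psi^{+,\eta}_\ell=[ee]_\ell+\eta[ff]_\ell,\qquad\Psi^{-,\eta}_\ell=[ef]_\ell+\eta[fe]_\ell.
\]
In an elliptic triple, $u$ is as in subsection \ref{s:green}. Its $j$-th block lies in $H_{\sigma_j}$, and $h$ acts on it by a sign $\eta_j$. Blocks with the same pair $(\sigma_j,\eta_j)$ have different sizes. By (\ref{e:sum}), the restrictions of $\sum_\phi\phi(h)\pi(su,\phi)$, summed over all forms, are
\begin{equation}\label{e:mono}
x(s,h)=\pm\prod_j\Psi^{\sigma_j,\eta_j}_{\ell_j}\,(1\otimes1),
\end{equation}
with the factors grouped by $\sigma_j$ and in decreasing order of size within each group.

\subsection{Special orthogonal groups}\label{s:SO}
Here $\sigma_j$ is the eigenvalue of $s$ on the $j$-th block, and (\ref{e:mono}) applies to both $(s,h)$ and $(h,s)$. Conjugation by $\C F\otimes\C F$ acts by
\begin{equation}\label{e:flip}
[ee]+[ff]\mapsto[ee]+[ff],\qquad[ee]-[ff]\leftrightarrow[ef]+[fe],\qquad[ef]-[fe]\mapsto[fe]-[ef].
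\end{equation}
In other words, it takes $\Psi_\ell^{\sigma,\eta}$ to $\pm\Psi_\ell^{\eta,\sigma}$. Operators with different $\sigma$ commute up to sign, so the same follows for operators with different $\eta$. We may therefore reorder the factors, and
\[
(\C F\otimes\C F)\,x(h,s)=\pm x(s,h).
\]
The enhancements $\phi$ and $\phi\otimes\det$ contribute equally on each side. Thus $x(s,h)$ restricts to $2\,\res_J\Pi(u,s,h)$ on $M_{J,\delta}$, and $x(h,s)$ restricts to $2\,\res_J\wti\Pi(u,h,s)$ on $M_J\delta$. Lemma \ref{l:O} gives (\ref{e:main}).

\subsection{Unitary groups}
Let $\mu_\pm$ be the types of $u$ on the eigenspaces of $h$. The packet of $hu$ consists of one representation of $GL_n(\mathsf k)$. In $(S_n\times\{\pm1\})\ltimes\bZ^n$, the coset attached to $U_{n_0}\times U_{n_1}$ is conjugate to $(S_{n_0}\times S_{n_1})\,t_\lambda\cdot(-1)$, where $\lambda=(0^{n_0},1^{n_1})$. By (\ref{e:limit}), the restrictions of $\wti\Pi(u,h,s)$ are
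\begin{equation}\label{e:GL}
\pm\,\wti Q_{\mu_+}[T_0+T_1]\cdot\wti Q_{\mu_-}[T_0+\overline{T_1}].
\end{equation}
By (\ref{e:g}), the operator $g(z)K(z^2)\otimes g(\eta z)K(z^2)$ acts as $\eta^rz^{2r}\sum z^\ell V_\ell$ on the factor indexed by $\eta$, and it fixes the argument of the other factor. In particular, the coefficients for different $\eta$ commute up to sign. On the other hand, by (\ref{e:modes}) the same operator is
\[
[ee](z^2)+\eta z^2[ff](z^2)+\eta z[ef](z^2)+z[fe](z^2)
=z^{2r}\Bigl(\sum_{\ell\text{ even}}z^\ell\Psi_\ell^{+,\eta}+\eta\sum_{\ell\text{ odd}}z^\ell\Psi_\ell^{-,\eta}\Bigr).
\]
The even blocks of $u$ lie in $H_+$ and the odd blocks in $H_-$. By (\ref{e:jing}), the element (\ref{e:GL}) is thus $\pm x(s,h)$. Lemma \ref{l:U} gives (\ref{e:main}), since $n_0+n_1$ is constant.

\subsection{Spin groups}
Let $\chi$ be the character of the orthogonal group which is trivial on the first factor in Table \ref{t:cl} and is $\det$ on the second. Twisting by $\chi$ interchanges the two factors of (\ref{e:res}) and replaces $s$ by $-s$. The unipotent representations of the spin group, and of its extension by $\theta$, are obtained by Clifford theory for $\ker\chi$. We are free to label the two constituents of each $\chi$-stable representation. If $s,h$ lift to commuting elements of $O_{2n}(\bC)$, then for any labelling both sides of (\ref{e:main}) are restricted from $SO_{2n}$, and we are done.

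So let $s,h\in O_{2n}(\bC)$ anticommute; for the moment we impose no condition on determinants. Ellipticity gives $s^4=h^4=1$. The Jordan blocks of $u$ come in pairs, each with a size $\ell_j$ and eigenvalues $(\sigma_j,\eta_j)$ of $(s^2,h^2)$. The size is even for $(-,-)$, where $s,h$ generate a quaternion group, and odd otherwise. Pairs with the same eigenvalues have different sizes. The centralizer of $s$ is $O_k\times O_k\times GL_l$, in which $u=(u_0,u_0,\mu)$, and $h$ interchanges the first two factors.

Only the $\chi$-stable enhancements $\phi_0\otimes\phi_0$ contribute; they have $k_1=0$ and $k_0=2m$. The stabilizer of $s$ in (\ref{e:limit}) acquires an extra coset, which interchanges the two factors of type $B$ and acts by $-1$ on the last $l$ coordinates. Inducing the trace on this coset, we see that the difference of the two constituents restricts at a hyperspecial vertex to
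\[
y(\phi_0)=Q(u_0,\phi_0)[X^{(2)},Y^{(2)}]\cdot\wti Q_\mu[X+\overline Y]\in\C S.
\]
The two extensions of $\phi_0\otimes\phi_0$ take the values $\pm\phi_0(-h^2)$ at $h$, where $h^2$ is restricted to the first factor. We match them with the constituents so that the restriction of the weighted sum is
\[
x(s,h)=\sum_{\phi_0}\phi_0(-h^2)\,y(\phi_0).
\]
This matching commutes with tensoring by $\det$. Indeed, replacing $\phi_0$ by $\phi_0\otimes\det$ multiplies $\phi_0(-h^2)$ by $(-1)^l\det h$, and it turns $y(\phi_0)$ into $(-1)^ly(\phi_0)\otimes\det$.

Now put $[xy]'=x(z)y(-z)K(z)K(-z)$. On $F|p,p'\rangle$ with $p+p'=2r$, formulas (\ref{e:ef}) and (\ref{e:K}) give
\[
[ee]'+\eta[ff]'=2(-1)^pz^{2r}\sum_\ell z^\ell(V^+_\ell-\eta V_\ell^-),\qquad
[ef]'+\eta[fe]'=2(-1)^pz^{2r}\sum_{(-1)^\ell=-\eta}z^\ell V_\ell.
\]
The first operator acts on the alphabets $X^{(2)},Y^{(2)}$ and fixes $X+\overline Y$, and the second does the opposite. Denote the coefficients of $z^{2r+\ell}$ by $2\Psi_\ell^{+,\eta}$ and $2\Psi_\ell^{-,\eta}$. Then $x(s,h)=\pm\prod_j\Psi_{\ell_j}^{\sigma_j,\eta_j}1$ by (\ref{e:sum}) and (\ref{e:jing}). Since (\ref{e:flip}) holds for these operators too, we obtain $\C Fx(h,s)=\pm x(s,h)$. As in subsection \ref{s:SO}, this proves (\ref{e:main}) at the hyperspecial vertex.

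Both sides of (\ref{e:main}) change sign under the diagram automorphism which interchanges the two $\theta$-fixed hyperspecial nodes. So (\ref{e:main}) holds whenever $J$ omits one of these nodes. If $J$ contains both, they lie in a split factor of type $D$. A function which changes sign under its graph automorphism is a combination of differences of degenerate characters. These have zero cuspidal projection, since the difference characters of $W(D_j)$ vanish on elliptic classes. Now (\ref{e:main}) follows by induction on $J$.

\subsection{Adjoint groups}\label{s:adj}
The case of $PGL_n$ follows by pulling back to $GL_n$.

Let $\bG=PSO_{2n}$. An element of $\wti G$ which interchanges the ends of the diagram interchanges the indices $0,1$ in (\ref{e:res}). On the representations of the split orthogonal group with parameter $hu$, it therefore acts by $\phi_-\mapsto\phi_-\otimes\det$. If the image of $h$ in $SO_{2n}(\bC)$ is not $1$, this action is free, and the representations $\wti\pi$ are induced from the subgroup preserving the ends. If the image is $1$, they restrict irreducibly. In both cases we label them by their restrictions. Then $\wti\Pi$ pulls back to the one for $SO_{2n}$, and so does $\Pi$. This settles $\delta=\theta$.

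It remains to treat the quaternionic forms. The relevant enhancement of $su$ exists only when $u_+$ and $u_-$ each have distinct parts. Then $A_{su}$ is extraspecial of order $2^{r-1}$, or of order $2$ if $r=2$, where $r$ is the number of blocks of $u$. The enhancement is its faithful irreducible representation, of dimension $2^{r/2-1}$ \cite[\S14]{L2}. So if $h$ has nontrivial image in $SO_{2n}(\bC)$, then $\Pi(u,s,h)=0$; and $\wti\Pi(u,h,s)$ vanishes on $M_J\delta$ by the previous paragraph. Otherwise the parts of $u_\pm$ are distinct by ellipticity, and $\Pi(u,s,h)=\pm2^{r/2-1}\pi$ with $\pi$ irreducible.

In the latter case, the module (\ref{e:limit}) of $\wti\pi(hu,\phi)$ is, up to a sign on the coset of $\delta$, inflated from the representation $Q(u,\phi)$ for $O_{2n}(\bC)$. For maximal $J$, the group $M_J$ is isogenous to $GL_l\times SO_{2j}\times SO_{2j}$. The element $\delta$ is outer on the first factor and interchanges the other two. Its square is trivial for odd $n$, and is outer on $SO_{2j}$ for even $n$. In the linear part of an element of the coset, a signed $k$-cycle of the orthogonal factor becomes a $2k$-cycle of the same sign, and a $k$-cycle of $S_l$ becomes a $k$-cycle of sign $(-1)^k$. Hence one of the two extensions has restrictions
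\[
Q(u,\phi)[T+X_1^{(1/2)},\overline T+Y_1^{(1/2)}]\in\C S\otimes\C S,\qquad k_1=m.
\]
Here the second factor is read as $\wti x^+$ for odd $n$ and as $\wti x^-$ for even $n$. We attach this extension to $\phi$. Replacing $\phi$ by $\phi\otimes\det$ replaces $T$ by $\overline T$ and interchanges the rows. Since $l\equiv n$ mod $2$, the total effect is a sign change, as it should be. So the sum $x$ of these elements with coefficients $\phi(s)$ gives the restrictions of $2\wti\Pi(u,h,s)$.

By (\ref{e:sum}), $x=\pm\prod_j(V^+_{\lambda_j}+\sigma_jV^-_{\lambda_j})(1\otimes1)$, where $\lambda_j=2\ell_j$ are the block sizes. By (\ref{e:ef}), (\ref{e:K}) and (\ref{e:g}), under the substitution above,
\[
\sum_\lambda z^{2r+(\lambda-1)/2}(V_\lambda^++\sigma V_\lambda^-)=\bigl(g(z)\otimes e(z^2)+\sigma\,g(-z)\otimes f(z^2)\bigr)\bigl(K(z^2)\otimes K(z^2)\bigr)
\]
on $\C S^r\otimes\C S^r$. Conjugation by $1\otimes\C F$ turns this into
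\[
\sqrt2\,\bigl([ee](z^2)+z[ff](z^2)\bigr)\quad(\sigma=+),\qquad\sqrt2\,\bigl([ef](z^2)+z[fe](z^2)\bigr)\quad(\sigma=-).
\]
By (\ref{e:modes}), the coefficient indexed by $\lambda$ is $\sqrt2$ times a single operator $[xy]_{\lambda/2}$, with $x=e$ exactly when $\lambda\equiv1$ mod $4$. This is the operator attached to a block of size $\lambda$ in $H_\sigma$. Therefore $(1\otimes\C F)x$ is $\pm2^{r/2}$ times the element (\ref{e:res}) for $\pi$, and Lemmas \ref{l:O} and \ref{l:U} give (\ref{e:main}).

\subsection{The sign}\label{s:sign}
Let $\bG$ be adjoint and $\delta=\theta$. Normalize the Iwahori-spherical extensions by the action of $s$ on $H^*(\C B^{hu})$. This is the normalization used for $SO_{2n}$, and for $GL_n$ any choice was allowed. For $J=\emptyset$, the two restrictions in (\ref{e:main}) are the Lefschetz numbers of $h$ on $\C B^{su}$ and of $s$ on $\C B^{hu}$. Both equal the Euler characteristic of $\C B^{u,s,h}$. Since $Z_{G^\vee}(s)$ is connected, this variety is a nonempty disjoint union of Springer fibres, and its Euler characteristic is positive. So the sign is $+$. This proves Theorem \ref{t:main} for classical groups.

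\section{Exceptional groups}

Now $G_\delta=G_\theta$ is adjoint of type ${}^3D_4$ or ${}^2E_6$. We normalize the Iwahori-spherical extensions as in subsection \ref{s:sign}. For the component of split $E_6$ with cuspidal support $D_4$, we also use the geometric action of $s$. Its cuspidal local system is pulled back from $PSO_8(\bC)$, where it has two $\theta$-equivariant structures. We take the one that gives the extension of the unipotent supercuspidal representation of $PSO_8$ used in section \ref{s:classical}.

For a triple $\tau=(u,s,h)$, put
\[
A_J(\tau)=\res_J\Pi(u,s,h),\qquad B_J(\tau)=\FT_J\,\res_J\wti\Pi(u,h,s),\qquad E_J(\tau)=A_J(\tau)-B_J(\tau).
\]
We have to show that $E(\tau)=0$ for elliptic $\tau$. Unipotent classes, Springer representations and families are taken from \cite[Chapter 13]{Ca}, and induction multiplicities from \cite{Al}.

\subsection{Three reductions}

\begin{lemma}\label{l:levi}
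$E_J(\tau)=0$ if $J$ is not maximal. Hence $E_J(\tau)$ is cuspidal for maximal $J$.
\end{lemma}

\begin{proof}
By induction on $J$, it suffices to show that the cuspidal projection of $E_J$ is zero. After conjugation, $J$ is a maximal type for a proper $\theta$-stable standard Levi subgroup $L$. Let $\C Q$ be the corresponding variety of parabolic subgroups of $G^\vee$. For $Q\in\C Q^{u,s,h}$, let $\tau_Q$ be the image of $\tau$ in the Levi quotient. We claim that
\begin{equation}\label{e:jac}
A_J(\tau)=\int_{\C Q^{u,s,h}}A^L_J(\tau_Q),\qquad B_J(\tau)=\int_{\C Q^{u,s,h}}B^L_J(\tau_Q),
\end{equation}
where the integrals are with respect to the Euler characteristic.

The fibres of $\C B^{su}\to\C Q^{su}$ are the analogous varieties for $L$. By Mackey's formula and the transitivity of Springer's construction \cite{BM}, the affine Weyl group of $L$ acts on the direct image of the constant sheaf, and this action induces the given ones on the stalks and on the cohomology. So the principal series part of the first formula is the Lefschetz formula for $h$, with coefficients in this complex. For the second formula, interchange $s$ and $h$. Other series occur only in $E_6$, with $J$ of type $A_5$ in the first formula and $D_4$ in the second. Each consists of one cuspidal character. Its multiplicity space is the compactly supported cohomology of $\C Q^{su}$, respectively $\C Q^{hu}$, with coefficients in the cuspidal local system extended by zero, and the Lefschetz formula applies again.

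If $\tau_Q$ is not elliptic, both virtual representations of $L$ are induced from proper $\theta$-stable parabolic subgroups, so both cuspidal projections vanish. Suppose that $\tau_Q$ is elliptic. We may pass to the adjoint group of $L$. If it has type ${}^2A_3$, ${}^2A_5$ or ${}^2D_4$, then $A^L_J=B^L_J$ by section \ref{s:classical}. Otherwise it is a product of groups of type $A$ which $\theta$ only permutes. Then $u_Q$ is regular, and both sides are the Steinberg character.
\end{proof}

Let $N_J$ be the number of positive roots of $M_J$. For a unipotent character $\rho$, put $\ba(\rho)=N_J-\deg_q\rho(1)$. With our labelling, this is Lusztig's $a$-function of the label. It is constant on families and preserved by $\FT_J$. Put $d_u=\dim\C B^u$.

\begin{lemma}\label{l:supp}
Every constituent $\rho$ of $A_J(\tau)$ or $B_J(\tau)$ satisfies $\ba(\rho)\le d_u$.
\end{lemma}

\begin{proof}
Let $\rho$ occur in an irreducible tempered representation $\pi$ of $G$ or $G_\theta$ with unipotent parameter $u$. Let $N$ be the number of positive roots of $\bG$, and normalize the Haar measure so that $\operatorname{vol}(P_J)\sim q^{N_J-N}$ as $q\to\infty$. The integral of the multiplicity of $\rho$ against the Plancherel measure is $\rho(1)/\operatorname{vol}(P_J)$, which has order $q^{N-\ba(\rho)}$.

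Now $\pi$ occurs in a representation induced from a discrete series with the same $u$. The multiplicity of $\rho$ is constant and positive on the family obtained by unitary unramified twists. By \cite{FOS}, the Plancherel density on this family is a positive constant times the absolute value of the adjoint $\gamma$-factor. At a generic point, this has order $q^{N-d_u}$, since the class of $u$ has dimension $2(N-d_u)$. The multiplicities do not depend on $q$, so Fatou's lemma gives $\ba(\rho)\le d_u$.
\end{proof}

For systems $F=(F_J)$, put $\langle F,F'\rangle=\sum_J(-1)^{\dim J}\langle F_J,F'_J\rangle$, where $\dim J$ is the dimension of the facet of $J$ in the building of $G_\theta$. On restrictions of representations this is the Euler-Poincar\'e pairing \cite{SS}. It depends only on the cuspidal projections at the maximal $J$. For elliptic $\tau$, the cuspidal projections of the $A(\tau)$ form an orthogonal basis of the space of cuspidal systems \cite{MW,OS,Re2,Wa3}.

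\begin{lemma}\label{l:orth}
If $hu$ and $h'u'$ are not conjugate modulo the centre of $G^\vee$, then $\langle B(\tau),B(\tau')\rangle=0$. Consequently, if $E(\tau')=0$ and $u,u'$ are not conjugate, then $\langle E(\tau),A(\tau')\rangle=0$.
\end{lemma}

\begin{proof}
Let $G^0\subset G$ be generated by the parahoric subgroups. The resolution of \cite{SS} is $\theta$-equivariant, and $\FT_J$ is an isometry. So $\langle B(\tau),B(\tau')\rangle$ is a combination of traces of $\theta$ on the spaces $\operatorname{Ext}^i_{G^0}$ between members of the two packets. These vanish, because a tempered parameter is determined by its infinitesimal character. The second claim follows from $\langle E(\tau),A(\tau')\rangle=\langle A(\tau),A(\tau')\rangle-\langle B(\tau),B(\tau')\rangle$.
\end{proof}

We shall use two facts about cuspidal functions. They are eigenvectors of Alvis-Curtis duality, so their sets of labels are stable under $\otimes\,\sgn$. If $M_{J,\theta}$ is a product of split groups of type $A$ over extensions of $\mathbb F_q$, they are multiples of the Coxeter Deligne-Lusztig character, which has a constituent with $\ba=N_J$.

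\subsection{The group ${}^3D_4$}
The semisimple centralizers in $G^\vee\theta$ are $G_2$, $PGL_3$ and $SO_4$. There are seven elliptic triples. The regular classes of $G_2$ and $PGL_3$ give one each, with $d_u=0,1$. The other five have $u$ of type $(3,3,1,1)$ and $d_u=3$. If $g_2,g_3$ are elements of orders $2,3$ in $S_3\subset Z_{G_2}(u)$, they are
\[
(s,h)=(\theta,1),\ (\theta,g_3),\ (\theta g_2,1),\ (\theta,g_2),\ (\theta g_2,g_2).
\]
The maximal parahoric subgroups have types ${}^3D_4$, $A_2$ and $A_1\times A_1(q^3)$, the last two with $N_J=3,4$. The families of ${}^3D_4$ have $\ba=0,1,3,7,12$, and duality reverses this order. By Lemmas \ref{l:levi} and \ref{l:supp}, $E(\tau)=0$ if $d_u\le1$. If $d_u=3$, then $E(\tau)$ has at most a component on $A_2$ and one in the middle family. The first vanishes, because $E(\tau)$ is orthogonal to the Steinberg representation by Lemma \ref{l:orth}.

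The middle family consists of $\phi_{2,1}$, $\phi_{2,2}$ and $c_\pm={}^3D_4[\pm1]$. Let $R_8,R_6,R_2$ be the almost characters of the rational extensions of the characters of $W(D_4)$ of these dimensions. Let $R_c$ be that of the cuspidal character, whose normalization is free. By \cite[4.19, 4.23]{L1},
\begin{align*}
R_8&=\tfrac12(\phi_{2,1}+\phi_{2,2}+c_++c_-),&R_6&=\tfrac12(\phi_{2,1}-\phi_{2,2}+c_+-c_-),\\
R_2&=\tfrac12(\phi_{2,1}+\phi_{2,2}-c_+-c_-),&R_c&=\tfrac12(\phi_{2,1}-\phi_{2,2}-c_++c_-).
\end{align*}
The signs of the first three are fixed by their degrees $q^3+q^9$, $-q^4+2q^6-q^8$ and $q^4+q^8$.

The Iwahori-spherical part of $A(\tau)$ is given by the Weyl group representations which occur for $G_2$ in \cite{CO}. The packets of $\theta u$ and $\theta g_2u$ also contain the supercuspidal representations induced from $c_+$ and $c_-$, respectively. This gives the first row of Table \ref{t:D4}.

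For $h=1$ or $g_3$, the packet of $hu$ is Iwahori-spherical, and $H^*(\C B^{hu})=\Ind_{W(A_2)}^{W(D_4)}1$. Its part in the family consists of the characters of dimensions $8$ and $6$. For $h=1$, the element $g_2$ acts on them by $1$ and $-1$. For $h=g_2$, the packet consists of the supercuspidal representation, whose enhancement is $-1$ on $g_2$, and one representation with $H^*(\C B^{hu})=\Ind_{W(4A_1)}^{W(D_4)}1$. The part of the latter in the family has dimension $2$. Since $\theta$ acts rationally on cohomology, we obtain the second row.

\begin{table}[h]
\caption{Components in the middle family of ${}^3D_4$\label{t:D4}}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(s,h)$&$(\theta,1)$&$(\theta,g_3)$&$(\theta g_2,1)$&$(\theta,g_2)$&$(\theta g_2,g_2)$\\
\hline
$A$&$\phi_{2,1}+c_+$&$\phi_{2,1}+c_+$&$\phi_{2,2}+c_-$&$\phi_{2,1}-c_+$&$\phi_{2,2}-c_-$\\
\hline
$B$&$R_8+R_6$&$R_8+R_6$&$R_8-R_6$&$R_2+R_c$&$R_2-R_c$\\
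\hline
\end{tabular}
\end{table}

The rows agree, which proves Theorem \ref{t:main} for ${}^3D_4$.

\subsection{The group ${}^2E_6$}
The $24$ elliptic triples are listed in Table \ref{t:E6}. The maximal parahoric subgroups have types
\[
{}^2E_6,\qquad{}^2D_5,\qquad A_1\times{}^2A_5,\qquad A_3\times A_1(q^2),\qquad A_2\times A_2(q^2).
\]

\begin{table}[h]
\caption{Elliptic triples for ${}^2E_6$; $u$ is regular in the factors of type $A$\label{t:E6}}
\begin{tabular}{|c|c|c|c|c|}
\hline
$Z_{G^\vee}(s)$&$u$ in $Z_{G^\vee}(s)$&$u$ in $E_6$&$d_u$&Classes of $h$\\
\hline
$F_4$&$F_4,F_4(a_1),F_4(a_2),F_4(a_3)$&$E_6,D_5,E_6(a_3),D_4(a_1)$&$0,2,3,7$&$1,2,2,5$\\
$C_4$&$(8),(62),(44),(422)$&$E_6(a_1),E_6(a_3),A_4,D_4(a_1)$&$1,3,6,7$&$1,2,1,1$\\
$B_3A_1$&$(7),(511),(331)$&$D_5(a_1),D_4(a_1),A_2+2A_1$&$4,7,11$&$2,1,1$\\
$A_3A_1$&regular&$A_4+A_1$&$5$&$2$\\
$A_2A_2$&regular&$D_4(a_1)$&$7$&$3$\\
\hline
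\end{tabular}
\end{table}

\noindent\emph{Step 1: cuspidal functions with $\ba\le7$.} There are none for the last two types, where $N_J=8,9$. On ${}^2E_6$ they lie in the middle family, where $\ba=7$, because the duals of the families with $\ba\le6$ have $\ba\ge10$.

On $U_6$, the cuspidal functions correspond under Lemma \ref{l:U} to the polynomials in the odd power sums. These are spanned by Schur's functions $P_\mu$, and $P_{321}=\sfs_{321}$. A combination not proportional to $P_{321}$ contains the transpose of a strict partition $\mu\ne(321)$, for which $\ba\ge7$. So on $A_1\times{}^2A_5$ there are only the multiples of $(1-\mathrm{St})\otimes\rho_{321}$, whose constituents have $\ba=4,5$.

On ${}^2D_5$, the cuspidal functions are the class functions $F[X-Y]$ of $W(B_4)$. If $F=\sum F_\lambda\sfs_\lambda$ and $F_\lambda\ne0$, then $(\lambda,\emptyset)$ and $(\emptyset,\lambda')$ both occur. We have $\ba(1^4,\emptyset)=7$, and $\ba(\emptyset,\mu)\ge7$ for $\mu\ne(4)$. So there is always a constituent with $\ba\ge7$.

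By Lemmas \ref{l:levi} and \ref{l:supp}, it follows that $E(\tau)=0$ when $d_u\le4$.

\smallskip
\noindent\emph{Step 2: $5\le d_u\le7$.} By Lemma \ref{l:orth}, $E(\tau)$ is orthogonal to the discrete series with $d_u\le4$, and these do not meet the middle family. One of them, with $u=D_5(a_1)$, has cuspidal support ${}^2A_5$ and is a one-dimensional module of its Hecke algebra. Pairing with it shows that $E(\tau)$ vanishes on $A_1\times{}^2A_5$. Those with $s=\theta$ span the modules inflated from the characters $\phi_{1,0}$, $\phi_{4,1}$, $\phi'_{2,4}$, $\phi''_{2,4}$, $\phi_{9,2}$ of $W(F_4)$. Their restrictions to $W(B_4)$ are
\[
(4,\emptyset),\qquad(3,1),\qquad(22,\emptyset),\qquad(4,\emptyset)+(\emptyset,4),\qquad(31,\emptyset)+(2,2),
\]
up to the order of the two-dimensional ones. Their pairings with $F[X-Y]$ are
\[
F_4,\qquad-F_4-F_{31},\qquad F_{22},\qquad F_4+F_{1^4},\qquad2F_{31}+F_{211}.
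\]
Hence $F=0$. So $E(\tau)=0$ for $d_u\le6$, and for $d_u=7$ it lies in the middle family of ${}^2E_6$.

\smallskip
\noindent\emph{Step 3: the middle family.} Label it by pairs $(y,\psi)$, where $y\in S_3$ and $\psi$ is an irreducible character of its centralizer, as in Table \ref{t:fam}. Here $\zeta$ is a primitive cube root of unity. This is Lusztig's labelling tensored with the sign character of $S_3$, which only changes the signs of two almost characters. So $R_x=\sum_{x'}\{x,x'\}\rho_{x'}$ is, up to a root of unity, the almost character attached to the character of $E_6$ in the last row. The Fourier matrix of $S_3$ satisfies
\[
\sigma(x,y):=\sum_\psi\psi(y)\rho_{(x,\psi)}=\sum_\psi\psi(x)R_{(y,\psi)}\qquad(xy=yx).
\]

\begin{table}[h]
\caption{The middle families of ${}^2E_6$ and $E_6$\label{t:fam}}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$x$&$(1,1)$&$(1,r)$&$(1,\ep)$&$(g_2,1)$&$(g_2,\ep)$&$(g_3,1)$&$(g_3,\zeta^{\pm1})$\\
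\hline
$\rho_x$&$\phi_{12,4}$&$\phi''_{6,6}$&${}^2E_6[1]$&$\phi_{16,5}$&$\phi_{4,8}$&$\phi'_{6,6}$&${}^2E_6[\zeta^{\pm1}]$\\
\hline
$E_6$&$80_s$&$90_s$&$20_s$&$60_s$&$(D_4,r)$&$10_s$&$E_6[\zeta^{\pm1}]$\\
\hline
\end{tabular}
\end{table}

On $W(B_4)$, the characters $\phi''_{6,6}$, $\phi'_{6,6}$, $\phi_{12,4}$ restrict to $(2,11)$, $(11,2)$ and their sum. The characters $\phi_{16,5}$ and $\phi_{4,8}$ restrict to $(21,1)+(1,21)$ and $(22,\emptyset)+(\emptyset,22)$. A cuspidal function is orthogonal to the characters induced from $(2,1)$, $(11,1)$ and $(21,\emptyset)$ of $W(B_3)$. Their parts in the family are
\begin{equation}\label{e:three}
\begin{aligned}
\rho_{(1,1)}+\rho_{(1,r)}+\rho_{(g_2,1)}&=R_{(1,1)}+R_{(1,r)}+R_{(g_2,1)},\\
\rho_{(1,1)}+\rho_{(g_3,1)}+\rho_{(g_2,1)}&=R_{(1,1)}+R_{(g_3,1)}+R_{(g_2,1)},\\
\rho_{(g_2,1)}+\rho_{(g_2,\ep)}&=R_{(1,1)}-R_{(1,\ep)}.
\end{aligned}
\end{equation}

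Let $u=D_4(a_1)$. Write $g\mapsto\bar g$ for the map from $S_4\subset Z_{F_4}(u)$ onto $S_3$. The ten triples have $(s,h)=(\theta g,h)$, and in each case the part of $A(\tau)$ in the family is $\sigma(\bar g,\bar h)$:
\begin{itemize}
\item For $Z_{G^\vee}(s)=F_4$, we have $g=1$ and $h\in S_4$. The enhancements $(4)$, $(22)$, $(1^4)$ contribute $\phi_{12,4}$, $\phi''_{6,6}$, ${}^2E_6[1]$, and the other two contribute nothing.
\item For $C_4$ and $B_3A_1$, we have $g=h=(12)$ and $g=h=(1234)$. In both cases the two members add up to $\Ind_{W(B_2A_1)}^{W(F_4)}1$. The trivial enhancement contributes $\phi_{16,5}$, and the other contributes $\phi_{4,8}$.
\item For $A_2A_2$, we have $g=(123)$ and $h\in\langle g\rangle$. The module $\Ind_{W(A_2A_2)}^{W(F_4)}1$ contributes $\phi'_{6,6}$. We order the two supercuspidal members as in Table \ref{t:fam}.
\end{itemize}
We compare this with $B(\tau)$, according to $\bar h$.

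If $\bar h=1$, then $h$ is central in a Levi subgroup of type $D_4$ containing $u$. The packet of $hu$ is induced from an Iwahori-spherical discrete series, and its restriction to the hyperspecial subgroup is $H^*(\C B^u)$. This meets the family only in $80_s$, $90_s$, $20_s$. So $E(\tau)$ is a combination of the $R_{(1,\psi)}$. Being orthogonal to (\ref{e:three}), it is zero.

If $h=(123)$, then $Z_{G^\vee}(h)$ has type $3A_2$. The packet consists of the two supercuspidal representations and one with restriction $\Ind_{W(3A_2)}^{W(E_6)}1$, which meets the family only in $10_s$. By (\ref{e:three}), $R_{(g_3,1)}$ does not occur in $E(\tau)$. The three triples have $s=\theta h^j$. For $\psi\ne1$, the coefficient of $R_{(g_3,\psi)}$ is $\psi(h)^j$ in $A(\tau)$ and $\beta_\psi\psi(h)^j$ in $B(\tau)$, where $\beta_\psi$ is a root of unity independent of $j$. We normalize these two cuspidal almost characters so that $\beta_\psi=1$.

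If $h=(12)$ or $(1234)$, then $Z_{G^\vee}(h)$ has semisimple type $A_5A_1$ or $A_3+2A_1$, and the packet has two members. One restricts to $\Ind_{W(A_3+2A_1)}^{W(E_6)}1$, which meets the family only in $60_s$. By (\ref{e:three}), $R_{(g_2,1)}$ does not occur in $E(\tau)$. The other has cuspidal support $D_4$, its enhancement is $-1$ on $h$, and it restricts to $\Ind_{S_2}^{S_3}1$. So it contains $(D_4,r)$ once. Put $R=R_{(g_2,\ep)}$. For $s=\theta h^j$ we get
\[
B(\tau)=A(\tau)+(-1)^j(\beta_h-1)R,\qquad\langle A(\tau),R\rangle=(-1)^j,
\]
with $\beta_h$ a root of unity. Take $j=0$, $h=(12)$ and $h'=(1234)$. The two systems $A$ are orthogonal, and so are the two systems $B$, by Lemma \ref{l:orth}. This gives $\beta_h\overline{\beta_{h'}}=1$, that is, $\beta_h=\beta_{h'}$. The twisted character of $(D_4,r)$ is cuspidal, since $\theta$ has trace zero on $r$. We may therefore normalize its almost character so that $\beta_h=1$. Thus $E(\tau)=0$ whenever $d_u\le7$.

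\smallskip
\noindent\emph{Step 4: $d_u=11$.} For the one remaining triple, Lemma \ref{l:orth} shows that $E(\tau)$ is orthogonal to all the other $A(\tau')$. So it is a multiple of the cuspidal projection of $A(\tau)$. At the hyperspecial vertex, $A(\tau)$ is induced from the class function
\[
\bigl(\Ind_{S_3}^{W(B_3)}1-2\cdot(\emptyset,3)\bigr)\otimes1
\]
of $W(B_3)\times W(A_1)$. The elliptic classes of $W(B_3)$ have sizes $8,6,1$, and the first factor takes the values $2,-2,2$ on them. Hence the label $\sgn$ has coefficient $(16-12+2)/96\ne0$ in the cuspidal projection. Since $\ba(\sgn)=36>11$, Lemma \ref{l:supp} forces $E(\tau)=0$. This completes the proof of Theorem \ref{t:main}.\qed

\begin{thebibliography}{ACR2}

\bibitem[Al]{Al} D.~Alvis, \emph{Induce/restrict matrices for exceptional Weyl groups}, arXiv:math/0506377.

\bibitem[ACR1]{ACR1} A.-M.~Aubert, D.~Ciubotaru, B.~Romano, \emph{A nonabelian Fourier transform for tempered unipotent representations}, Compos. Math. 161 (2025).

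\bibitem[ACR2]{ACR2} A.-M.~Aubert, D.~Ciubotaru, B.~Romano, \emph{A nonabelian Fourier transform for tempered unipotent representations, II}, arXiv:2606.14485.

\bibitem[AMS]{AMS} A.-M.~Aubert, A.~Moussaoui, M.~Solleveld, \emph{Graded Hecke algebras for disconnected reductive groups}, in: Geometric aspects of the trace formula, Springer, 2018.

\bibitem[BM]{BM} W.~Borho, R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).

\bibitem[Ca]{Ca} R.~Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem[Ci]{Ci} D.~Ciubotaru, \emph{The nonabelian Fourier transform for elliptic unipotent representations of exceptional $p$-adic groups}, arXiv:2006.13540.

\bibitem[CK]{CK} D.~Ciubotaru, S.~Kato, \emph{Tempered modules in exotic Deligne-Langlands correspondence}, Adv. Math. 226 (2011).

\bibitem[CO]{CO} D.~Ciubotaru, E.~Opdam, \emph{On the elliptic nonabelian Fourier transform for unipotent representations of $p$-adic groups}, arXiv:1604.00604.

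\bibitem[FOS]{FOS} Y.~Feng, E.~Opdam, M.~Solleveld, \emph{On formal degrees of unipotent representations}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[FS]{FS} P.~Fong, B.~Srinivasan, \emph{Brauer trees in classical groups}, J. Algebra 131 (1990).

\bibitem[Ji]{Ji} N.~Jing, \emph{Vertex operators and Hall-Littlewood symmetric functions}, Adv. Math. 87 (1991).

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Proof of the Deligne-Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).

\bibitem[La]{La} R.~La, \emph{Maximality properties of generalised Springer representations of $SO(N)$}, preprint, 2022.

\bibitem[L1]{L1} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, 1984.

\bibitem[L2]{L2} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).

\bibitem[L3]{L3} G.~Lusztig, \emph{Character sheaves I--V}, Adv. Math. 56, 57 (1985), 59, 61 (1986).

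\bibitem[L4]{L4} G.~Lusztig, \emph{Classification of unipotent representations of simple $p$-adic groups}, Int. Math. Res. Not. (1995); \emph{II}, Represent. Theory 6 (2002).

\bibitem[L5]{L5} G.~Lusztig, \emph{Character sheaves on disconnected groups, II}, Represent. Theory 8 (2004).

\bibitem[Ma]{Ma} G.~Malle, \emph{Unipotente Grade imprimitiver komplexer Spiegelungsgruppen}, J. Algebra 177 (1995).

\bibitem[Mo]{Mo} C.~M\oe glin, \emph{Stabilit\'e pour les repr\'esentations elliptiques de r\'eduction unipotente: le cas des groupes unitaires}, in: Automorphic representations, $L$-functions and applications, de Gruyter, 2005.

\bibitem[MW]{MW} C.~M\oe glin, J.-L.~Waldspurger, \emph{Paquets stables de repr\'esentations temp\'er\'ees et de r\'eduction unipotente pour $SO(2n+1)$}, Invent. Math. 152 (2003).

\bibitem[OS]{OS} E.~Opdam, M.~Solleveld, \emph{Homological algebra for affine Hecke algebras}, Adv. Math. 220 (2009).

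\bibitem[Re1]{Re1} M.~Reeder, \emph{Formal degrees and L-packets of unipotent discrete series representations of exceptional $p$-adic groups}, J. Reine Angew. Math. 520 (2000).

\bibitem[Re2]{Re2} M.~Reeder, \emph{Euler-Poincar\'e pairings and elliptic representations of Weyl groups and $p$-adic groups}, Compos. Math. 129 (2001).

\bibitem[SS]{SS} P.~Schneider, U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat-Tits building}, Publ. Math. IH\'ES 85 (1997).

\bibitem[Sh1]{Sh1} T.~Shoji, \emph{On the Green polynomials of classical groups}, Invent. Math. 74 (1983).

\bibitem[Sh2]{Sh2} T.~Shoji, \emph{Character sheaves and almost characters of reductive groups, I, II}, Adv. Math. 111 (1995).

\bibitem[Sh3]{Sh3} T.~Shoji, \emph{Green functions associated to complex reflection groups, II}, J. Algebra 258 (2002).

\bibitem[So]{So} M.~Solleveld, \emph{A local Langlands correspondence for unipotent representations}, Amer. J. Math. 145 (2023).

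\bibitem[Wa1]{Wa1} J.-L.~Waldspurger, \emph{Repr\'esentations de r\'eduction unipotente pour $SO(2n+1)$: quelques cons\'equences d'un article de Lusztig}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.

\bibitem[Wa2]{Wa2} J.-L.~Waldspurger, \emph{Repr\'esentations de r\'eduction unipotente pour $SO(2n+1)$, I: une involution}, J. Lie Theory 28 (2018).

\bibitem[Wa3]{Wa3} J.-L.~Waldspurger, \emph{Produit scalaire elliptique}, J. Algebra 318 (2007).

\bibitem[Wa4]{Wa4} J.-L.~Waldspurger, \emph{Propri\'et\'es de maximalit\'e concernant une repr\'esentation d\'efinie par Lusztig}, arXiv:1708.09178.

\end{thebibliography}

\end{document}
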